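# Unirational Moduli of Abelian Surfaces with Partial Level Structure

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

Our aim is to decide, for every $d$ and every partial level structure, whether the corresponding moduli space of $(1,d)$-polarized complex abelian surfaces is unirational.

Partial level structures were introduced by Gross and Popescu [GP4], whose notation we follow. For a subgroup $H\subseteq\mathbf Z_d\times\mathbf Z_d$, the space $\mathcal A_d^H$ is the quotient of $\mathcal A_d^{lev}$ by the pointwise stabilizer of $H$ in $SL_2(\mathbf Z_d)$. It depends only on the type $H\cong\mathbf Z_m\times\mathbf Z_n$, $m\mid n\mid d$, and we denote it by $\mathcal A_d(m,n)$. Thus $\mathcal A_d(1,1)=\mathcal A_d$ and $\mathcal A_d(d,d)=\mathcal A_d^{lev}$. We say that $(m',n')$ *divides* $(m,n)$ if $m'\mid m$ and $n'\mid n$. In that case $\mathcal A_d(m,n)$ covers $\mathcal A_d(m',n')$.

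Gritsenko [Gri] showed that $p_g(\mathcal A_d)>0$ unless $d\le12$ or $d=14,15,16,18,20,24,30,36$. Gritsenko and Hulek [GH] suggested that $\mathcal A_d$ is unirational in all twenty remaining cases. For $d\le 12$, even $\mathcal A_d^{lev}$ is unirational; see [HS], [GP2], [GP3], [GP4]. The main theorem of [GP4] supplies the case $d=12$ and one level structure in each of four further degrees: $\mathcal A_{14}(7,14)$ is unirational, while $\mathcal A_{16}(8,8)$, $\mathcal A_{18}(9,9)$ and $\mathcal A_{20}(5,5)$ are rational. We complete this to a classification.

**Theorem 0.1.** *The space $\mathcal A_d(m,n)$ is unirational if and only if its geometric genus is zero. This happens exactly when $d\le12$, or $d$ occurs in the table and $(m,n)$ divides an entry in the middle column. The starred spaces are rational.*

| $d$ | maximal unirational types | minimal types with $p_g>0$ |
|---|---|---|
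| 14 | $(2,14)^*,\ (7,14)$ | $(14,14)$ |
| 15 | $(3,15),\ (5,15)^*$ | $(15,15)$ |
| 16 | $(8,8)^*,\ (4,16)$ | $(8,16)$ |
| 18 | $(6,6)^*,\ (9,9)^*,\ (3,18)^*$ | $(2,18),\ (9,18)$ |
| 20 | $(4,4),\ (10,10)^*$ | $(1,20)$ |
| 24 | $(6,6)^*,\ (4,8)^*,\ (3,12),\ (4,12)$ | $(8,8),\ (6,12),\ (1,24)$ |
| 30 | $(2,2),\ (3,6),\ (5,10),\ (1,15)^*$ | $(2,6),\ (2,10),\ (3,15),\ (5,15),\ (1,30)$ |
| 36 | $(4,4),\ (6,6)^*,\ (1,9)$ | $(3,9),\ (1,12),\ (1,18)$ |

In each row, every type either divides an entry in the middle column or is divisible by one in the last. It therefore suffices to treat the entries, and we do so one row per section. We quote $\mathcal A_{14}(7,14)$, $\mathcal A_{16}(8,8)$ and $\mathcal A_{18}(9,9)$ from [GP4]. We make no claim about the rationality of the unstarred spaces.

The starting point is the method of [GP1] and [GP4]: a general surface is determined by its odd two-torsion points, whose coordinates satisfy Pfaffian equations. We split these equations over the primes dividing $d$ and solve them in terms of binary forms. For non-unirationality we exhibit holomorphic $3$-forms. Some come from elliptic fibrations. The others are built from the theta blocks of Gritsenko, Skoruppa and Zagier [GSZ], who use them to construct weight three forms for the full paramodular group.

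## 1. Preliminaries.

We have $\mathcal A_d(m,n)=\mathcal A_d^{lev}/G(m,n)$, where $G(m,n)$ is generated by $T^m$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and the matrices congruent to $1$ modulo $n$. We write $T_p$ for the component of $T$ at $p$, and $\Gamma(p^a)$ for the congruence subgroups of the factor at $p$.

The symbol $\sim$ means equality up to a non-zero constant. We write $\rho=e^{2\pi i/3}$, $\delta_j$ for delta functions, and $\sigma_i$ for elementary symmetric functions. For binary forms, $z$ stands for the vector $(z,1)$, $[\ ,\ ]$ is the determinant, and $F(a^ib^j\cdots)$ denotes polarization. A quartic $\sum\binom4kc_kz^k$ has invariants $I=c_0c_4-4c_1c_3+3c_2^2$ and $J=\det(c_{i+j})$. Up to scalars, the quartics with $I=0\ne J$ form one $PGL_2$-orbit, with stabilizer $A_4$.

**Odd two-torsion points.** On the Siegel half-space put $q_1=e^{2\pi i\tau_1}$, $q=e^{2\pi i\tau_3}$, and
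$$\vartheta_m=\sum_n\left(\tfrac{-4}n\right)q_1^{n^2/8}e^{\pi inm\tau_2},\qquad x_j=\sum_{m\equiv j\ (d)}\vartheta_m\,q^{m^2/2}.$$
The odd function $x$ on $\mathbf Z_d$ is an odd two-torsion point of a Heisenberg invariant abelian surface. For a function $f$ on $\mathbf Z_e$, $e$ odd, put $M(f)=(f_{i+j}f_{i-j})_{0\le i,j<e/2}$. We use two results of [GP1], §6.

* For even $d\ge10$, the closure $Z_d$ of the locus of $x$ is an irreducible threefold, and $\mathcal A_d^{lev}$ is birational to $Z_d/N$. Here $N\cong\mathbf Z_2^2$ is generated by $x_j\mapsto x_{j+d/2}$ and $x_j\mapsto(-1)^jx_j$.
* For odd $d\ge11$, the matrix $M(x)$ has rank four in general, and its kernel determines the point of $\mathcal A_d^{lev}$.

The group $SL_2(\mathbf Z_d)$ acts through the Weil representation, which is a tensor product over primes. For $d$ even and $n>2$, $\mathcal A_d(m,n)$ is the quotient of $Z_d$ by a group of order $4|G(m,n)|$. An invariant map on $Z_d$ whose general fibre has at most this many points is therefore birational on $\mathcal A_d(m,n)$.

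The *exponents* and *order* of a series will refer to powers of $q$. For $0<j<d/2$ we have $x_j=\vartheta_jq^{j^2/2}+\cdots$. Letting $\tau_2\to0$, we see that a form in $x$ does not vanish identically if its part of lowest order is non-zero at $x_j=j$. Non-vanishing statements made without comment follow from this test and symmetry. Note also that a function of positive order is algebraically independent of a function of order zero with non-constant leading coefficient.

**Lemma 1.1** (cf. [GP1], Corollary 2.7). *Let $d=2h$. The matrices $(x_{i+j}x_{i-j}\pm x_{i+j+h}x_{i-j+h})$, with $i,j\in\mathbf Z$ or $i,j\in\frac12+\mathbf Z$, are skew of rank at most two.*

*Proof.* An entry is the sum of $\pm\vartheta_{a+b}\vartheta_{a-b}q^{a^2+b^2}$ over $a\in i+h\mathbf Z$, $b\in j+h\mathbf Z$, the sign being a product of signs depending on $a$ and on $b$. By the addition formula, $\vartheta_{a+b}\vartheta_{a-b}$ has the form $u(a)v(b)-v(a)u(b)$. ∎

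Suppose $d=2e$ with $e$ odd. For $j\in\mathbf Z_e$, let $\mathbf x_j\in\mathbf C^2$ consist of the values of $x$ at the even and the odd lift of $j$. Let $Q_1,Q_2,Q_3$ be the polar forms of $u^2+v^2$, $u^2-v^2$, $2uv$. The lemma gives
$$\operatorname{rank}\big(Q_k(\mathbf x_{i+j},\mathbf x_{i-j})\big)\le2,\qquad k=1,2,3.\tag{1.1}$$
The groups $N$ and $SL_2(\mathbf Z_2)$ make up the octahedral group of $\mathbf P(\mathbf C^2)$. The $Q_k$ form an orthogonal frame with stabilizer $N$, so $PGL_2/N$ is the rational variety of such frames.

Through $u^4\mapsto Q(u,u)^2$, an element of $\mathrm{Sym}^4\mathbf C^2$ becomes a traceless symmetric $3\times3$ matrix in this frame. Let $R$ be the space of those with zero diagonal. In suitable coordinates on $R$ we have $I=r_1^2+r_2^2+r_3^2$ and $J\sim r_1r_2r_3$, and $N$ acts by sign changes.

Suppose $d=4e$ with $e$ odd. On $\mathbf Z_4\times\mathbf Z_e$ write
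$$x=(\delta_0+\delta_2)x^{(1)}+(\delta_0-\delta_2)x^{(2)}+(\delta_1+\delta_3)x^{(3)}+(\delta_1-\delta_3)w.$$
The $x^{(k)}$ are odd and $w$ is even. The groups $N$ and $\Gamma(2)$ act on each by scalars, and $SL_2(\mathbf Z_2)$ permutes the $x^{(k)}$. With $\alpha_k=M(x^{(k)})$ and $\beta=M(w)$, the first matrix of the lemma is a multiple of $\left(\begin{smallmatrix}\alpha_1+\alpha_2&\alpha_3-\beta\\\alpha_3+\beta&\alpha_1-\alpha_2\end{smallmatrix}\right)$. Hence there are vectors $u,v,u',v'$ with
$$\alpha_1+\alpha_2=u\wedge v,\quad\alpha_1-\alpha_2=u'\wedge v',\quad\alpha_3-\beta=u\otimes v'-v\otimes u'.\tag{1.2}$$

**The factors $3$, $5$ and $9$.** We split a product $f_{i+j}g_{i-j}$ into parts even or odd in $i$ and in $j$. The formulas below follow by direct substitution.

On $\mathbf Z_3$, let $\chi$ be the quadratic character and $U$ the space of even functions $f=(f_0,f_1)$. Put $\Psi(f)=f_0^4+8f_0f_1^3$, so that $I(\Psi)=0$. Pair an even index with $g\in U$ through the covector $(g_0/2,g_1)$. Then:

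* $f_{i+j}f'_{i-j}$ has even-even part $\frac14\Psi(ff'gg')$ and odd-odd part $-\frac12[f,f']$;
* $\chi_{i+j}\chi_{i-j}$ is $-\frac12[g,g']$;
* $f_{i+j}\chi_{i-j}$ has even-odd part $\frac12[f,g]$.

On $\mathbf Z_5$, pair an even index with the covector $(z,1,-z^2)$. Let $x=(x_1,x_2)$ and $x'$ be odd and let $w$ be even. Then $M(x)$ is $-(z-z')(x_1-x_2z)(x_1-x_2z')$, the odd-odd part of $x_{i+j}x'_{i-j}$ has $(1,2)$-entry $-\frac12[x,x']$, and $M(w)$ is
$$B_w(z,z')=w_0w_2+w_1^2(z+z')+w_0^2zz'-w_1w_2(z^2+z'^2)-w_2^2zz'(z+z')+w_0w_1z^2z'^2.$$
For $x=(\zeta,1)$, the even-odd part of $x_{i+j}w_{i-j}$ is $\frac12(B_1,B_2)(\zeta z^2)$, where
$$B_1=w_0+3w_1z^2+w_2z^3,\qquad B_2=-w_1+3w_2z+w_0z^3.$$
Here $SL_2(\mathbf Z_5)$ acts on $z$ as the group $A_5$ of $\mathcal I(z)=z+11z^6-z^{11}$.

Write an odd function on $\mathbf Z_3\times\mathbf Z_5$ as $Z+\chi w$, with $Z$ even in the first variable. Put $Z_j=Z(\cdot,j)$ and $f_z=Z_1-zZ_2\in U$. The $6\times6$ block of its matrix $M$ that is even at both primes is
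$$-\tfrac14(z-z')\Psi(f_zf_{z'}gg')-\tfrac12[g,g']B_w(z,z').\tag{1.3}$$

For an odd function $x$ on $\mathbf Z_9$ and $u^3=1$, put
$$X_u=(u/9)^{1/3}(x_1+x_4u+x_7u^2),\quad X_\infty=x_3,\quad v_u=(u,1),\quad v_\infty=(-1,0).$$
Evaluate $M(x)$ on the covectors $\delta_0+2\delta_3$, $\delta_0-\delta_3$ and $\delta_1+u^2\delta_4+u\delta_7$, labelled $\emptyset,\infty,u$. After rescaling, the entries are
$$m_{\emptyset k}=X_k^2,\qquad m_{kl}=[v_i,v_j]X_iX_j\quad(ijkl\text{ an even permutation}).\tag{1.4}$$
The group $\Gamma(3)$ acts on the $X_i$ as $\mu_3^4/\mu_3$, with $T_3^3$ scaling only $X_\infty$. The quotient $SL_2(\mathbf Z_3)$ permutes the four indices as $A_4$.

**Criteria for unirationality.**

**Lemma 1.2.** *An irreducible threefold $X$ is unirational in each of the following cases.*

(a) *It maps to a surface $B$, the components of the general fibre are rational, and a rational surface $S$ in a normal model of $X$ dominates $B$.*

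(b) *It maps to $\mathbf P^1$, and the generic fibre is birational to a smooth projective geometrically rational surface with $K^2\ge2$.*

*Proof.* In (a), one component of $X\times_BS$ is a family of rational curves with a section, and it dominates $X$. In (b), a minimal model of the fibre is a del Pezzo surface or a conic bundle with $K^2\ge2$ [Isk], and its rational points are dense ([Ko], IV.6.10). Such a surface is unirational, by [Man], §29 and [STV] in the first case and by [KM] in the second. ∎

**Holomorphic three-forms.** A rational $3$-form is holomorphic on smooth projective models if and only if it is square integrable. By resolution of singularities, powers of logarithms do not affect the convergence of the integrals below. We write $\lesssim$ for bounds that hold up to such factors.

For a binary quartic $\Phi$ with distinct roots,
$$\int_{\mathbf C}|\Phi|^{-1}\lesssim\max\big(|I(\Phi)|^{1/2},|J(\Phi)|^{1/3}\big)^{-1}.\tag{1.5}$$
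Indeed, by homogeneity we may take the maximum to be $1$. The curve $y^2=\Phi$ then has only nodal degenerations, and its area grows like $\log|j|$. If $\Phi=l_1l_2l_3l_4$, the bound is $\lesssim|[l_1,l_2][l_3,l_4]|^{-1}$.

**Lemma 1.3.** *Let $I$ be a ternary quartic and $J$ a ternary sextic with at worst nodes. Let $\Omega$ be the standard $2$-form of $\mathbf P^2$. On the threefold $t_1+t_2+t_3=I$, $t_1t_2t_3=J^2$, the form $\ell\,\Omega\wedge dt_1/(t_1(t_2-t_3))$ is holomorphic for every linear form $\ell$.*

*Proof.* The fibres are the curves $y^2=t(t(I-t)^2-4J^2)$, which have a triple root only when $I=J=0$. By (1.5) and homogeneity their area is $\lesssim|J|^{-4/3}$, which is locally integrable. ∎

For $d=3k$ and a function $\phi$ on $\mathcal O/k\sqrt{-3}$, where $\mathcal O=\mathbf Z[\rho]$, put
$$\Theta[\phi]=\sum_{\mu=a-b\rho}\phi(\mu)\,\frac{\vartheta_a\vartheta_b\vartheta_{a+b}}{\eta(\tau_1)}\,q^{|\mu|^2}.$$
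The summand other than $\phi(\mu)$ is invariant under $\mu\mapsto\rho\mu$, and odd under $\mu\mapsto-\mu$ and under $\mu\mapsto\bar\mu$. It vanishes only when $\mu^3$ is real. For $d=4e$ put
$$G_{j_1j_2j_3}=\eta^{-3}\sum_{m_a\text{ odd},\ m_a\equiv j_a\,(e)}\ \prod_{a<b}\vartheta_{(m_a+m_b)/2}\,\vartheta_{(m_a-m_b)/2}\ q^{(m_1^2+m_2^2+m_3^2)/2}.$$

By the Macdonald identities for $A_2$ and $A_3$ ([Mac], [GSZ]), these are holomorphic Siegel theta series of weights $1$ and $3/2$. The copy of $SL_2(\mathbf Z)$ acting on $d\tau_3$ transforms them, like $x$, by the Weil representation on the coefficient functions. In particular $T$ multiplies $q^n$ by $e^{2\pi in/d}$. We call the images of a form under this group its *translates*. A Fourier term is *singular* if its index has determinant zero.

**Lemma 1.4.** *Let $F\neq0$ be a linear combination of products $\Theta\Theta\Theta$, or of products $Gxxx$. Suppose that all translates of $F$ have integral exponents and no singular terms. If $G(m,n)$ fixes $F$, then $p_g(\mathcal A_d(m,n))>0$.*

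*Proof.* In each translate, the coefficient of $q^n$ is a sum of products of nine $\vartheta$'s divided by $\eta^3$. It is thus a Jacobi form of weight $3$ and index $n$ with trivial character. So the Jacobi group acts trivially on the span of the translates. The group $SL_2(\mathbf Z)$ acts through a congruence quotient in which $T^d=1$, hence through $SL_2(\mathbf Z_d)$. These two groups generate the paramodular group (see [Gri]), so $F$ is modular of weight $3$ on $\mathcal A_d^{lev}$.

The group $SL_2(\mathbf Z)\times SL_2(\mathbf Z)$ moves any rational line into the standard isotropic plane, so the absence of singular terms makes $F$ a cusp form. Then $F\,d\tau_1d\tau_2d\tau_3$ is square integrable, and extends by Freitag's criterion ([GH], §1). ∎

The $A_2$ identity expresses the term $\mu$ as a multiple of
$$\sum_{\nu\in\mathcal O}\chi(\nu)\,q_1^{|\nu|^2/3}\,e^{2\pi i\tau_2\mathrm{Tr}(\mu\bar\nu/\sqrt{-3})}\,q^{|\mu|^2},$$
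where $\chi$ is taken modulo $\sqrt{-3}$. Thus *singular terms come only from $\mu$ divisible by $\sqrt{-3}$.*

For $n=|\mu|^2$ with $\mu^3\notin\mathbf R$, put $\Theta_n=\Theta[\delta_\mu]$. If $3\nmid k$, put also $\Theta_n^-=\Theta[\chi\otimes\delta_\mu]$, on $\mathbf Z_3\times\mathcal O/k$. Both have exponents congruent to $n$ modulo $d$. They have order $n$ if $4n<3k^2$, respectively $4n<k^2$, because $\mu$ is then the shortest element of its class. The group $SL_2(\mathbf Z_3)$ acts on $\Theta_n^-$ by a cubic character. Hence no translate of a product containing $\Theta_n^-$ has singular terms.

**Lemma 1.5.** *Let $d=4e$ and $D_{ij}=x_i^{(1)}x_j^{(2)}-x_j^{(1)}x_i^{(2)}$. Every product $G_{j_1j_2j_3}D_{ij}w_l$ is fixed by $T_2$, and its translates have integral exponents and no singular terms.*

*Proof.* Modulo $4$, the exponents of the three factors are $\frac32,2,\frac12$. At the prime $2$, $G=G^{(3)}$ has two companions $G^{(1)},G^{(2)}$, which are summed over even $m_a$. The $G^{(k)}$ are permuted like the $x^{(k)}$. So the translates are combinations of $G^{(k)}(x^{(i)}\wedge x^{(j)})w$ with $\{i,j,k\}=\{1,2,3\}$, and their exponents are integral.

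Each $x^{(i)}\wedge x^{(j)}$ involves only products $\vartheta_m\vartheta_{m'}$ in which $m,m'$ have different $2$-adic valuations. A singular term would require $m/m'$ to be a ratio of odd numbers. ∎

## 2. Moduli of $(1,14)$-polarized abelian surfaces.

The Pfaffians of (1.1) say that
$$F=\mathbf x_2^3\mathbf x_3+\mathbf x_3^3\mathbf x_1-\mathbf x_1^3\mathbf x_2\in R.$$

**Theorem 2.1.** *$\mathcal A_{14}(2,14)$ is rational, and $p_g(\mathcal A_{14}^{lev})>0$.*

*Proof.* Fix the three points $[\mathbf x_k]\in\mathbf P^1$. Then $F\in R$ imposes two linear conditions on the coefficients of the three terms. They are independent, since one minor has lowest part a multiple of $x_1^2x_2^2(x_1x_3x_5^2-x_2^2x_4x_6)$. The map $(\lambda_k)\mapsto(\lambda_1^3\lambda_2:\lambda_2^3\lambda_3:\lambda_3^3\lambda_1)$ has degree $7$, which is the order of $T^2$. Hence $\mathcal A_{14}(2,14)$ is birational to $(\mathbf P^1)^3/N$, and so to $PGL_2/N$.

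Next, $F$ is the restriction of Klein's quartic to the line $\ell$ spanned by the rows of $(\mathbf x_1,\mathbf x_2,\mathbf x_3)$. So $I(F)$ and $J(F)$ are forms of degrees $4$ and $6$ in $\ell$. The second is the sextic invariant of Klein's group, which is smooth. The line $\ell$ is not constant, so in general $F$ has finite stabilizer. Therefore $x\mapsto(\ell,r_1^2,r_2^2,r_3^2)$ maps $Z_{14}/N$ dominantly to a threefold as in Lemma 1.3. ∎

## 3. Moduli of $(1,15)$-polarized abelian surfaces.

The map $\iota(c_0,\dots,c_4)=(-2c_3,\frac12c_0,c_2,-\frac12c_4,2c_1)$ on quartics preserves $I$. Put
$$J'=-2J\circ\iota=c_0^2c_1+c_0c_2c_4+8c_1c_2c_3+2c_2^3-c_3c_4^2.$$

**Proposition 3.1.** *$\mathcal A_{15}^{lev}$ is birational to the double cover $y^2=\det(f)\,J'(\Psi\circ f)$ of $\mathbf P\,\mathrm{Hom}(\mathbf C^2,U)$, and the covering map is equivariant.*

*Proof.* Write $x=Z+\chi w$. Both $[Z_1,Z_2]$ and $A=w_0^2+4w_1w_2$ are non-zero, and we scale $x$ so that $[Z_1,Z_2]=1$. Put $b(z)=B_w(z,z)$ and $\Phi(z)=\frac12\Psi(f_z)$. Then
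$$B_w=b(z^2z'^2)-\tfrac16A(z-z')^2,\qquad I(b)=A^2/12,\qquad I(\Phi)=0.\tag{3.1}$$

Let $\mathcal S$ be the Schur complement in $M(x)$ of the odd-odd $2\times2$ block. Evaluating at $g=f_\zeta$, $g'=f_{\zeta'}$, we get from §1
$$-2\mathcal S=(z-z')\Phi(zz'\zeta\zeta')+(\zeta-\zeta')B_w+(B_1\wedge B_2)(\zeta z^2,\zeta'z'^2).\tag{3.2}$$
Now $B_1(z)B_2(z')-B_2(z)B_1(z')=-(z-z')(3B_w+A(z-z')^2)$. Polarizing this identity turns (3.2) into
$$-2\mathcal S=(z-z')\left\{(\Phi-2b)(zz'\zeta\zeta')+\tfrac16AK-\tfrac12A(\zeta-\zeta')(z-z')\right\},$$
where $K=(\zeta-z)(\zeta'-z')+(\zeta-z')(\zeta'-z)$.

The form $\mathcal S$ has rank two, so it is given by a $2\times2$ matrix of linear forms on $\mathbf C^3$. Its part skew in $\zeta,\zeta'$ is the determinant of that matrix, which here is a smooth conic. Such a conic has a unique determinantal representation. Therefore, for some $\gamma\in SL_2$,
$$-2\mathcal S=-A\,[\gamma\zeta,z][\gamma\zeta',z'](z-z').$$
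Comparing the coefficients of $K$ gives $\operatorname{tr}\mathrm{Sym}^2\gamma=-1$, that is, $\operatorname{tr}\gamma=0$. Equating all four variables gives $\Phi-2b=-A[\gamma z,z]^2$.

The kernel of $\mathcal S$ is spanned by the vectors with $\zeta=\gamma^{-1}z$. Thus the kernel of $M(x)$ determines, and is determined by, the following data up to a common sign:
$$f'=f\gamma^{-1},\qquad\psi_j(z)=B_j(\gamma^{-1}z,z,z)\quad(j=1,2).$$
We claim that, with $\Phi'=\frac12\Psi\circ f'$,
$$\psi_1(z)\psi_2(z')-\psi_2(z)\psi_1(z')=\tfrac12(z-z')\Phi'(z^2z'^2).\tag{3.3}$$
By (3.2), the left side is $-(z-z')(\Phi(z,z',\gamma z,\gamma z')+B_w)$. Since (3.1) is covariant, we may compute with $\gamma=\operatorname{diag}(i,-i)$. Then $2b=\Phi-4Az^2$, and (3.1) shows that the coefficient of $z^2$ in $\Phi$ is $\frac32A$. Substitution gives (3.3).

As $\gamma$ is traceless, $(\psi_1,\psi_2)\in\mathfrak{sl}_2\cdot(B_1,B_2)$. Hence we can write
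$$\psi_1=h_2+h_0z-h_3z^2+h_1z^3,\qquad\psi_2=-h_3-h_1z+h_4z^2-h_2z^3.$$
For the quartic $h=(h_0,\dots,h_4)$, equation (3.3) reads $I(h)=0$ and $\mathrm{Hess}(h)\sim\iota\Phi'$. When $I(h)=0$ we have
$$J(\mathrm{Hess}\,h)\sim J(h)^2,\qquad\mathrm{Hess}(\mathrm{Hess}\,h)\sim J(h)h.$$
If $J(h)$ vanished identically, $\iota\Phi'$ would be a fourth power, and $(f',h)$ would vary in dimension at most two. So $h$ is determined by $f'$ and the square root $J(h)$ of a constant multiple of $J'(\Phi')$. ∎

**Theorem 3.2.** *$\mathcal A_{15}(3,15)$ is unirational, $\mathcal A_{15}(5,15)$ is rational, and $p_g(\mathcal A_{15}^{lev})>0$.*

*Proof.* Write $f=\alpha+tz\beta$, with $\alpha,\beta$ normalized representatives of points of $\mathbf P(U)$, and put $c_k=\Psi(\alpha^{4-k}\beta^k)$. The quotient by $T_5$ is the family of conics in $(y,t^5)$ given by
$$y^2=[\alpha,\beta]\big(c_0^2c_1+c_2(c_0c_4+8c_1c_3+2c_2^2)t^5-c_3c_4^2t^{10}\big).$$
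The surface $t^5=0$ is birational to $y^2=[\alpha,\beta]\Psi(\alpha^3\beta)$. This is a conic for fixed $\alpha$, so the surface is rational, and Lemma 1.2(a) applies.

Next write $f=(l,\ t(z+ul))$ with $l=1+\lambda z$. Then $T_3$ acts only on $t$. With $s=u^3+1/(8t^3)$, the quotient is the elliptic surface
$$y^2=J'(sl^4+3u^2l^3z+3ul^2z^2+lz^3)$$
over $\mathbf C(\lambda)$. The argument of $J'$ parametrizes the tangent hyperplane section of the quadric $I=0$ at $l^4$. Since $J'(l^4)=\mathcal I(\lambda)\ne0$, over the algebraic closure we may move $\iota(l^4)$ to $(0,1,0,0,1)$. The section then becomes $(4,s+u^2,2u,1,s-2u^2)$, and the surface becomes
$$y^2=-s^3+3u(u^3+4)s+2(u^6-10u^3-2).$$
This is the Hesse pencil.

Our surface therefore has geometrically constant $3$-torsion and a $j$-map of degree $12$. Let $E$ be a smooth fibre defined over $\mathbf C(\lambda)$. The surface is the universal elliptic curve with $3$-torsion symplectically isomorphic to $E[3]$. The same is true of the pencil spanned by the plane cubic $E$ and its Hessian (cf. [RS]). Hence the surface is rational over $\mathbf C(\lambda)$.

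Finally, take $\mu=\sqrt{-3}$ and $\mu'=(5+\sqrt{-3})/2$. Let $D$ be the determinant of the matrix $\Theta[\phi\otimes\phi']$, where $\phi=\delta_0,\ \delta_1+\delta_{-1}$ on $\mathbf Z_3$ and $\phi'=\delta_\mu,\delta_{\mu'}$ on $\mathcal O/5$. Its two terms have orders $3+7$ and at least $12+13$, so $D\ne0$. Its translates are alternating in $\phi$, and so have no singular terms. Apply Lemma 1.4 to $D\Theta_3$. ∎

## 4. Moduli of $(1,16)$-polarized abelian surfaces.

We use the coordinates of [GP4], §4:
$$y_0,z_0=x_1\pm x_7,\qquad y_1,z_1=x_3\pm x_5,\qquad t_0=x_4,\qquad t_1,u=x_2\pm x_6.$$
The Pfaffians of the matrix displayed there give
$$\begin{aligned}y_0^4-y_1^4-z_0^4+z_1^4&=-8t_0^3t_1,\\y_0y_1(y_0^2+y_1^2)-z_0z_1(z_0^2-z_1^2)&=2t_0t_1^3,\\y_0y_1(z_0^2+z_1^2)-z_0z_1(y_0^2-y_1^2)&=2t_0t_1u^2.\end{aligned}$$

**Theorem 4.1.** *$\mathcal A_{16}(4,16)$ is unirational, and $p_g(\mathcal A_{16}(8,16))>0$.*

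*Proof.* The functions $a=y_0/y_1$, $b=z_0/z_1$, $v=y_1^2/z_1^2$ and $w=y_1t_1/(z_1u)$ are invariant under $N$ and $T^4$. Given them and $y_1=1$, there are two choices for $z_1$ and at most eight for $(t_0,t_1)$. So they generate the function field of $\mathcal A_{16}(4,16)$. Dividing the second equation by the third gives
$$a(a^2+1)v^2-b(b^2-1)=(ab^2-a^2b+a+b)w^2.$$
This is a conic bundle over the $(a,b)$-plane. The surface $v=0$ is a conic in $(a,1/w)$ for fixed $b$, so it is rational. Apply Lemma 1.2(a).

The function $c=t_0/t_1$ is defined on $\mathcal A_{16}(8,16)$. The first two equations give $v^2\Phi_1=\Phi_2$, where
$$\Phi_1=a^4+4c^2a^3+4c^2a-1,\qquad\Phi_2=b^4+4c^2b^3-4c^2b-1.$$
These quartics have $I=-1\mp4c^4$. By (1.5), the square norm of $da\,db\,dc/(v\Phi_1)$ is $\lesssim\int_{\mathbf C}|16c^8-1|^{-1/2}<\infty$. ∎

## 5. Moduli of $(1,18)$-polarized abelian surfaces.

**Theorem 5.1.** *$\mathcal A_{18}(6,6)$ and $\mathcal A_{18}(3,18)$ are rational.*

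*Proof.* Write (1.1) in the form (1.4), with four pairwise independent vectors $\mathbf X_i\in\mathbf C^2$. Take the Pfaffian omitting $\emptyset$ and sum it over the normalized frame $Q_k$. This replaces $Q(a,b)Q(c,d)$ by a multiple of $[a,c][b,d]+[a,d][b,c]$. The resulting equation says that the $\mathbf X_i$ and the $v_i$ have the same cross-ratio. So $\mathbf X_i=\lambda_i\gamma(v_i)$ with $\gamma\in PGL_2$.

Put $\Phi=\sum\lambda_j^3v_j^4$. The other Pfaffians say that $\mathbf X_i\sum_j[v_i,v_j]\mathbf X_j^3\in R$. These quartics are multiples of $\gamma D_i\Phi$, where the operators $D_i=[v_i,\cdot\,]v_i$ span $\mathfrak{sl}_2$. Thus the commutators of $\gamma\Phi$ with all skew matrices have zero diagonal. This means that $\gamma\Phi$ is diagonal.

The diagonal quartics form a pencil, and the $v_j^4$ span a hyperplane. Hence $\gamma$ determines $\Phi$, unless $\gamma$ lies on the curve where the quartic orthogonal to this hyperplane is carried into $R$. That case accounts for only two dimensions. There remain $27=|G(6,6)|$ choices of $\lambda$. So $\mathcal A_{18}(6,6)$ is birational to $PGL_2/N$.

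Conversely, a general $\lambda$ determines $\gamma$ modulo $N$ once the eigenvalues of $\Phi$ are ordered. Dividing by $T^3$ retains one eigenvalue $\epsilon$ and replaces $\lambda_\infty$ by $\lambda_\infty^3$. The equation $\det(\epsilon-\Phi)=0$ is linear in $\lambda_\infty^3$, because $v_\infty^4$ is a matrix of rank one. So $\mathcal A_{18}(3,18)$ is rational. ∎

The following construction serves both $d=18$ and $d=36$. Consider the odd functions $\psi$ on $\mathcal O/3\sqrt{-3}$ with $\psi(\rho\mu)=\bar\rho\psi(\mu)$. They form a representation of $SL_2(\mathbf Z_9)$ with basis $\psi_1,\psi_4,\psi_7,\psi_3$, indexed by the value of $|\mu|^2$ modulo $9$ on the support. Only $\psi_3$ can give singular terms.

At $2$, take even functions $\phi$ with $\phi(\rho\mu)=\rho\phi(\mu)$. Modulo $2$ there is one, up to scalars. Modulo $4$ there is a basis $\phi_1,\phi_3,\phi_0$, indexed by $|\mu|^2$ modulo $4$.

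The numbers $\mu=1+3\rho,\ 4+3\rho,\ -2+3\rho$ have norms $7,13,19$. They satisfy $\bar\mu\equiv\mu$ modulo $3\sqrt{-3}$ and $\bar\mu\equiv\rho^{\pm1}\mu$ modulo $2$. So the terms of $\mu$ and $\bar\mu$ do not cancel in the series $\Theta[\phi\psi_b]$ containing them. The same holds for $2\mu$ when $d=36$.

**Proposition 5.2.** *$\mathcal A_{18}(9,18)$ and $\mathcal A_{18}(2,18)$ have $p_g>0$.*

*Proof.* The element $T_3^3$ fixes $\psi_3$ and acts by one non-trivial scalar on the other $\psi_b$. Orbits of non-trivial characters of $\Gamma(3)$ have at least four elements. So the representation is a sum of four eigenlines, permuted as by $A_4$. Let $\theta_0=\Theta[\phi\psi_3],\theta_1,\theta_2,\theta_3$ be the corresponding forms. No translate of $\theta_i\theta_j$, $i\ne j$, has singular terms.

The product $\theta_1\theta_2\Theta_{12}$ has even exponents, so it is fixed by $T^9$. The sum $\sum_{i=0}^2T^{2i}(\theta_1^2\theta_2)$ is fixed by $T^2$. It is a non-zero cubic polynomial in the three forms of orders $7,13,19$. These satisfy no homogeneous relation, because the ratio $\vartheta_2^2\vartheta_5/(\vartheta_1\vartheta_4^2)$ of their leading coefficients is not constant. Apply Lemma 1.4. ∎

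## 6. Moduli of $(1,20)$-polarized abelian surfaces.

Write $x^{(k)}=\lambda_k(z_k,1)$; the $z_k$ are distinct. Identify $\alpha_k$ with its vector of Pfaffians $n_k=\lambda_k^2(z_k,1,-z_k^2)$. By (1.2), $\beta$ vanishes on $n_1\pm n_2$, and $\beta(n_1,n_1)=\pm\det(n_1,n_2,n_3)$. By symmetry,
$$B_w(z_i,z_j)=0\quad(i\ne j),\qquad\lambda_k^4B_w(z_k,z_k)\sim\det(n_1,n_2,n_3)\ne0.\tag{6.1}$$
The form $B_w$ is the Bezoutian of the pencil $\Pi_w$ of cubics with Plücker coordinates
$$(p_{01},p_{02},p_{03},p_{12},p_{13},p_{23})=(w_0w_2,\ w_1^2,\ -w_1w_2,\ w_0^2+w_1w_2,\ -w_2^2,\ w_0w_1).$$

**Theorem 6.1.** *$\mathcal A_{20}(10,10)$ is birational to $(\mathbf P^1)^3$, $\mathcal A_{20}(4,4)$ is unirational, and $p_g(\mathcal A_{20}(1,20))>0$.*

*Proof.* By (6.1), the cubic $f=\prod(z-z_k)=\sum f_iz^i$ belongs to $\Pi_w$. Two of the resulting equations are
$$f_3w_0+f_1w_1-f_0w_2=0,\qquad f_0w_0+f_3w_1+f_2w_2=0.$$
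They are dependent only for $f$ on a curve. Hence
$$w=(f_1f_2+f_0f_3:-f_0^2-f_2f_3:f_3^2-f_0f_1).\tag{6.2}$$
Now (6.1) leaves $16$ choices for $(\lambda_1:\lambda_2:\lambda_3)$ and two for the scale of $w$. This proves the first claim.

Move the $z_k$ to three fixed points. Then $\mathcal A_{20}(2,2)$ is birational to $PGL_2/A_5$. The pencil $\Pi=\langle f,g\rangle$ defines a map
$$\pi=(g(z_1):g(z_2):g(z_3)):\ \mathcal A_{20}(2,2)\dashrightarrow\mathbf P^2.$$
The group $\Gamma(2)/\pm\Gamma(4)$ acts faithfully, by signs, on the squares of the ratios of the $[x^{(i)},x^{(j)}]$. So by (6.1), $\mathcal A_{20}(4,4)$ is the pull-back of $\pi$ under the map squaring the coordinates of $\mathbf P^2$.

Let $E$ be the exceptional divisor over $(0,0,0)\in(\mathbf P^1)^3$. The pencil $\Pi_w$ contains $w_1w_2+w_2^2z-w_0w_1z^2$. By (6.2), on $E$ this becomes $z+z_1+z_2+z_3$, a cubic with a double root at infinity. After moving the $z_k$ to their fixed positions, $g=(z-z_4)(z-p)^2$, and $(z_4,p)$ are birational coordinates on $E$. The stabilizer of the origin in $A_5$ acts trivially on $E$. Since a general pencil of cubics has four singular members, $\pi|_E$ has degree four. The preimage of $E$ in $\mathcal A_{20}(4,4)$ is obtained by adjoining the square roots of $(z_i-z_4)/(z_j-z_4)$, so it is rational.

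It remains to examine the fibres of $\pi$. A general pencil of cubics has stabilizer $\mathbf Z_2^2$ and one modulus, which for $\Pi_w$ is $\det M(w)/(w_0^2+4w_1w_2)^3$. On the conic $w=(2a,1,-a^2)$ the numerator is $-2\mathcal I(a)$. So a general level curve is a smooth plane sextic minus $12$ points. The fibre $\{(\gamma,w):\gamma\Pi=\Pi_w\}/A_5$ therefore has Euler number
$$4(-18-12)/60=-2.$$
The divisor $E$ adds four points at infinity, so the completion of the fibre has positive Euler number. Its components are permuted transitively by $\mathbf Z_2^2$, and are therefore rational. Apply Lemma 1.2(a).

Finally, $G_{012}D_{12}w_0$ has order $\frac{35}2+10+\frac{25}2=40$ and is fixed by $T$. Apply Lemmas 1.4 and 1.5. ∎

## 7. Moduli of $(1,24)$-polarized abelian surfaces.

On $\mathbf Z_8$ take the odd functions $\phi_k=\delta_2-\delta_6,\ \left(\frac{-8}\cdot\right),\ \left(\frac{-4}\cdot\right)$ and the even functions $\psi_k=\delta_0-\delta_4,\ \left(\frac8\cdot\right),\ \left(\frac{-4}\cdot\right)^2$. Write
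$$x=\sum_k\phi_k\xi_k+\Big(\sum_kt_k\psi_k+a(\delta_0+\delta_4)+b(\delta_2+\delta_6)\Big)\chi,\qquad\xi_k\in U.$$
Throughout this section $\{i,j,k\}=\{1,2,3\}$. Put $[ij]=[\xi_i,\xi_j]$ and $(R_1,R_2,R_3)=(ab,\ a^2+b^2,\ a^2-b^2)$. None of the $t_k$, $[ij]$, $R_k$ vanishes identically.

For a primitive $16$th root of unity $\zeta$, the element $T_2$ fixes $t_1,a$ and multiplies $\xi_1,b$ by $\zeta^4$. It exchanges $(\xi_2,t_2)$ with $(\xi_3,t_3)$, multiplying both by $\zeta$. The groups $N$ and $\Gamma(2)$ fix the points $[\xi_k]$.

Express the first matrix of Lemma 1.1 in the basis $\delta_1+\delta_3,\ \delta_0+\delta_2,\ \delta_0-\delta_2,\ \delta_1-\delta_3$ on $\mathbf Z_4$. Since its rank is two, the formulas of §1 at the prime $3$ give linear maps $M_k:U\to\mathbf C^2$, a vector $\nu$, and constants $c_k\ne0$ such that
$$[M_ig,M_jg']\sim\Psi(\xi_k^2gg')+c_kt_k^2[g,g'],\qquad\det M_k\sim R_k,\qquad[\nu,M_kg]\sim t_k[\xi_k,g].$$
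The last two relations give $M_k\xi_k\sim(R_k/t_k)\nu$. Taking $(g,g')=(\xi_i,\xi_j)$ and $(\xi_i,\xi_i)$ in the first, we obtain
$$\Psi(\xi_k^2\xi_i\xi_j)\sim t_k^2[ij],\qquad\Psi(\xi_i^2\xi_k^2)\sim R_it_j[ij]/t_i.\tag{7.1}$$

**Theorem 7.1.** *$\mathcal A_{24}(6,6)$ is birational to $(\mathbf P^1)^3$, and $\mathcal A_{24}(4,8)$ is rational.*

*Proof.* Write $\xi_k=\lambda_k\epsilon_k$, where $\sum\epsilon_k=0$ and $[\epsilon_1,\epsilon_2]=1$. Put
$$s_k=\Psi(\epsilon_k^2\epsilon_i\epsilon_j),\quad p_k=\Psi(\epsilon_i^2\epsilon_j^2),\quad m_k=t_k/\lambda_k,\quad L=\lambda_1\lambda_2\lambda_3.$$
Since $\Psi(\xi_i^2\xi_k^2)$ is symmetric in $i$ and $k$, (7.1) becomes, for some $\kappa$,
$$s_k\sim m_k^2,\qquad p_k\sim\kappa m_k\lambda_k^4/L,\qquad R_k\sim\kappa Lm_k.\tag{7.2}$$
Given the $[\xi_k]$, there are $8$ choices for the $m_k$, then $16$ for the ratios of the $\lambda_k$, and then two for $(a,b)$. The total is $256=4|G(6,6)|$. This proves the first claim.

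Put $v_k=t_k^2$. By (7.2), up to fixed constants in the individual entries,
$$(p_k;\,s_k)\propto\big(v_k^2/R_k^3;\ R_k^2v_1v_2v_3/(R_1R_2R_3)^2\big).$$
So $(a,b,t_k)$ determines $\Psi$ in the frame $\epsilon_k$ up to a scalar, and hence determines $x$ up to $SL_2(\mathbf Z_3)$. The equation $I(\Psi)=0$ is $\sigma_2(p)+2\sum s_kp_k=0$. With non-zero constants $c_k',c_k''$, it reads
$$\sum c_k'R_k^3v_i^2v_j^2+v_1v_2v_3\sum c_k''R_iR_jv_k^2=0.$$
Set $b=1$. The invariants of $N$ and $T_2^4$ are generated by $a$, $t_1t_2/t_3$, $v_2/v_3$ and $u=v_2v_3$. After division by $u$, the equation is linear in $u$, with coprime coefficients. This proves the second claim. ∎

**Theorem 7.2.** *$\mathcal A_{24}(4,12)$ and $\mathcal A_{24}(3,12)$ are unirational. The types $(6,12)$, $(8,8)$ and $(1,24)$ have $p_g>0$.*

*Proof.* Write $\xi_k=l_k(1,z_k)$, and put $u_k=t_k[ij]/(l_1l_2l_3)$ with $i<j$. The $u_k$ are invariant under $N$ and under the conjugates of $T_2^4$, which generate $\Gamma(4)$. The element $T_2$ multiplies $u_1$ by $\pm\sqrt{-1}$ and exchanges $(z_2,u_2)$ with $(z_3,u_3)$. So each conjugate of $T_2^2$ changes the sign of just one $u_k$. Hence the $z_k$ and $u_k$ generate the function field of $\mathcal A_{24}(12,12)$.

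Put $\Delta_k=z_i-z_j$ with $ijk$ cyclic, and $\sigma_i=\sigma_i(z)$. By (7.1),
$$u_k^2\sim\Delta_kS_k,\qquad S_k=\Psi(z_k^2z_iz_j)=1+2\sigma_3+2\sigma_2z_k,$$
where now $\Psi=1+8z^3$.

*Type $(4,12)$.* The element $T_3$ acts on $z_k,u_k$ with weights $1,2$. After rescaling, the quotient is the weighted projective variety $u_k^2=\Delta_k(\sigma_2z_k+c)$, where $c$ is a free variable of weight $3$. Eliminating $c$ gives
$$\sum u_k^2=0,\qquad\frac{u_1^2}{\Delta_1}-\frac{u_2^2}{\Delta_2}=\frac{\Delta_3}6\Big(2\sigma_1^2-\sum\Delta_k^2\Big).$$
This is a conic bundle over the product of the conic of $(u_1:u_2:u_3)$ with the line of $(\Delta_1:\Delta_2:\Delta_3)$. Its multisection $u=0$ is a product of two conics. Apply Lemma 1.2(a).

*Type $(3,12)$.* The function field of $\mathcal A_{24}(6,12)$ is $\mathbf C(z_k,u_2,u_3)$, and we may take $u_2^2=\Delta_2S_2$, $u_3^2=-\Delta_3S_3$. Put $v=(u_2-u_3)/\Delta_1$. Since $\sum\Delta_kS_k=0$, we have $u_2+u_3=-S_1/v$. The quotient by $T_2$ is therefore
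$$S_1^2/v^2+v^2\Delta_1^2=2(\Delta_2S_2-\Delta_3S_3).$$
For fixed $(z_1,v)$ this is a conic in $(z_2+z_3,\,z_2z_3)$, which is smooth for large $v$. The surface $z_2=z_3=z$ is $u^2=(z-z_1)\Psi(z^3z_1)$, a conic for fixed $z$, so it is rational. It dominates the base, since $v$ has a pole at $z=z_1$. Apply Lemma 1.2(a) again.

*Three-forms.* On $\mathcal A_{24}(6,12)$ take $dz_1dz_2dz_3/(u_2u_3)$. The quartic $(u_2u_3)^2$ in $z_1$ is a product of four linear factors. By (1.5), the integral over $z_1$ is $\lesssim|\Psi(z_2^3z_3)\Psi(z_2z_3^3)|^{-1}$. This is integrable, because the two factors define distinct smooth curves in $\mathbf P^1\times\mathbf P^1$. For the types $(8,8)$ and $(1,24)$, apply Lemma 1.4 to $(\Theta_7^-)^3$ and to $\Theta_7^-\Theta_{13}\Theta_{28}$ respectively. ∎

## 8. Moduli of $(1,30)$-polarized abelian surfaces.

Write $\mathbf x=\mathbf Z+\chi\mathbf w$ and $\mathbf f_z=\mathbf Z_1-z\mathbf Z_2\in\mathbf C^2\otimes U$. Put
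$$w(a,b)=\big(2a(a^2+3ab+b^2),\ \ a^4b^2-2a-b,\ \ -1-a^4b-2a^3b^2\big).$$

**Lemma 8.1.** *On a double cover $\tilde Z$ of $Z_{30}$ there are algebraically independent functions $a,b$, a basis $\mathbf e_1,\mathbf e_2$ of $\mathbf C^2$ and a basis $\alpha,\beta$ of $U$ such that*
$$\mathbf f_z=(z-b)\,\mathbf e_1\alpha+(z-a)\,\mathbf e_2\beta,\qquad\mathbf w=\mathbf e_1w(a,b)+\mathbf e_2w(b,a).$$
*The covering involution exchanges $(a,\alpha,\mathbf e_1)$ and $(b,\beta,\mathbf e_2)$.*

*Proof.* Let $\vartheta_m^*=\sum\left(\frac{12}n\right)q_1^{n^2/24}e^{\pi inm\tau_2}$. We claim that the sum of $\vartheta_m\vartheta_{m'}^*$ over the three rotations of $m+m'\sqrt{-3}$ vanishes. Indeed, the term indexed by $\nu=(n'+n\sqrt{-3})/2$ has coefficient $\chi(n')\left(\frac{-4}{nn'}\right)$. The first factor is invariant under rotation, and the second takes the values $0,1,-1$ on the non-zero classes of $\mathcal O/2$.

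Put $y_j=\sum_{m\equiv j\,(10)}\vartheta_m^*q^{3m^2/2}$, and form pairs $\mathbf y_0,\mathbf y_1,\mathbf y_2$ as we did for $x$. Sum the identity over $m\equiv m'\pmod2$ in fixed classes modulo $(15,5)$. For the dot products, with $j=1,2$, this gives
$$2\mathbf Z_j\mathbf y_j=\mathbf Z_{2j}\mathbf y_0,\qquad\mathbf w_0\mathbf y_0=\mathbf w_{2j}\mathbf y_0+2\mathbf w_j\mathbf y_j=\mathbf w_0\mathbf y_{2j}+2\mathbf w_{2j}\mathbf y_j=0.$$

The two rows of $\mathbf y$ span a line whose coordinates have lowest parts $\pm y_1y_2,\ \pm y_0y_3,\ \pm y_0y_1$. The quotient $y_0^2y_3/(y_1y_2^2)$ has order zero and non-constant leading coefficient, so this line is general. Hence
$$\mathbf y=\epsilon_1(2a,1,-a^2)+\epsilon_2(2b,1,-b^2),$$
with $a,b$ algebraically independent. The equations for $\mathbf Z$ become $\epsilon_1\mathbf f_a=\epsilon_2\mathbf f_b=0$. The five equations for $\mathbf w$ have rank five. Their solution is the stated one, with $\epsilon_i\mathbf e_i=0$ and $\epsilon_2\mathbf e_1=-\epsilon_1\mathbf e_2$. Finally $[\alpha,\beta]\ne0$, because $\det\mathbf f_0\ne0$. ∎

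Put $s=a+b$ and $t=ab$, and let a prime denote the exchange of $a$ and $b$. We use three $A_5$-invariant forms, of bidegrees $(6,6)$, $(8,4)$ and $(9,3)$:
$$c=s+s^4t+s^2t^2+2t^3-st^5,\qquad p=3\mathcal I(a^8b^4),$$
$$r=2\mathcal I(a^9b^3)=\tfrac12\big(3a+b+2a^3s(2s^2+3t)-a^8b^2(a+3b)\big).$$

**Lemma 8.2.** *Multiply $\alpha,\beta$ by a suitable constant, and put $\gamma_k=(a-b)\Psi(\alpha^{4-k}\beta^k)/[\alpha,\beta]$. Then $(\gamma_1,\gamma_2,\gamma_3)=(r,c,r')$ and $4pp'=4rr'+5c^2$. For each of the three forms $Q$, the numbers $Q_{ij}=Q(\mathbf e_i,\mathbf e_j)$ satisfy*
$$c(Q_{11}Q_{22}+2Q_{12}^2)+Q_{12}(pQ_{11}+p'Q_{22})=0,\tag{8.1}$$
$$\gamma_0Q_{11}Q_{12}=2Q_{22}(pQ_{12}+cQ_{22}).\tag{8.2}$$

*Proof.* By octahedral symmetry, no $Q_{ij}$ vanishes identically. Let $(a-b)^2\Sigma$ be the matrix of $Q(\mathbf w_{i+j},\mathbf w_{i-j})$ on the covectors $(a,1,-a^2)$, $(s/2,1,-t)$, $(b,1,-b^2)$. Then
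$$\Sigma=\begin{pmatrix}-2pQ_{12}-2cQ_{22}&rQ_{11}&-cQ_{12}\\rQ_{11}&pQ_{11}+2cQ_{12}+p'Q_{22}&r'Q_{22}\\-cQ_{12}&r'Q_{22}&-2p'Q_{12}-2cQ_{11}\end{pmatrix}.$$
This can be checked by expanding. Alternatively, each coefficient in $(a-b)^2\Sigma$ is an $A_5$-invariant of bidegree $(8+m,8-m)$ vanishing at $(0,\infty)$. Such an invariant is unique up to a scalar, so it suffices to compare cubic terms at $a=b=0$.

The $Q$-polarization of the block (1.3) has rank two. So it has the form
$$[M_ig,M_jg']=S_{ij}[g,g']+A_{ij}(g,g'),$$
where $S\sim(a-b)^2\Sigma$ and the $A_{ij}$ are symmetric forms. For three general $2\times2$ matrices $M_i$ we have $S\sim\det(A_{12},A_{20},A_{01})\,G^{-1}$, where $G$ is the Gram matrix of these three forms. Indeed, both sides are covariant under $GL_3\times SL_2\times SL_2$, which has a dense orbit, and they agree on the Pauli matrices.

Let $\pi$ be the operator on $\mathrm{Sym}^2U$ defined by $\Psi$. In our case
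$$(A_{12},A_{20},A_{01})\sim(a-b)^3\,\pi(Q_{22}\beta^2,\ 2Q_{12}\alpha\beta,\ Q_{11}\alpha^2).$$
Since $I(\Psi)=0$, the operator $\pi^3$ is a scalar, so $\pi^{-2}\sim\pi$. With $(D_0,D_1,D_2)=(Q_{22},Q_{12},Q_{11})$ and the constant absorbed in $\alpha,\beta$, we get
$$\Sigma_{ij}=-(-1)^{i+j}\gamma_{i+j}\,\frac{D_0D_1D_2}{D_iD_j}.$$
Comparing entries gives $\gamma_1,\gamma_2,\gamma_3$, equations (8.1) and (8.2), and the conjugate of (8.2). These imply $\gamma_0\gamma_4=4pp'-8c^2$. On the other hand, $I(\gamma)=0$ gives $\gamma_0\gamma_4=4rr'-3c^2$. ∎

**Lemma 8.3.** *The functions $\kappa=rr'/c^2$ and $u=r^2c/p^3$ generate $\mathbf C(a,b)^{A_5}$.*

*Proof.* We show that $u$ has degree $60$ on a general curve $rr'=\kappa c^2$. On this curve $pp'=(\kappa+\frac54)c^2$, so $u$ can have zeros or poles only where $c=rr'=0$.

The points $(0,0)$ and $(0,\infty)$ have orbits of length $12$. At the first, $c,r,r',p$ have distinct non-zero linear parts, and $u$ is finite and non-zero on both branches. At the second, use the coordinates $a$ and $\epsilon=1/b$. The lowest term of $c$ is $a\epsilon$. The Newton polygon of $r$ has vertices $a^3,\epsilon^2$, and those of $r'$ and $p$ have vertices $a^2,\epsilon^3$.

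Thus $c$ meets each of $r,r'$ with multiplicities $1$ and $5$ at these two points. This accounts for the whole intersection number $72$. At $(0,\infty)$ our curve has two branches, on which $(a,\epsilon)$ has orders $(3,2)$ and $(2,3)$. On them $u$ has orders $-5$ and $5$. So $u$ has $12\cdot5=60$ poles. ∎

**Theorem 8.4.** *The spaces $\mathcal A_{30}(5,10)$, $\mathcal A_{30}(3,6)$ and $\mathcal A_{30}(2,2)$ are unirational, and $\mathcal A_{30}(1,15)$ is rational.*

*Proof.* The conic (8.1) is parametrized by $v=cQ_{22}/(pQ_{12})$, and (8.2) becomes
$$\frac{\gamma_0c^2}{p^3}=-\frac{2v(1+v)^2}{2+(\kappa+\frac54)v}.\tag{8.3}$$
The three forms $Q$ correspond to the three roots $v$. Hence $a$, $b$ and one root determine $(\mathbf e_1:\mathbf e_2)$ up to $N$ and $T_2$, and determine $(\alpha,\beta)$ up to $SL_2(\mathbf Z_3)$. So $(a,b,v)$ are birational coordinates on a double cover of $\mathcal A_{30}(5,10)$.

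The points $[\alpha],[\beta]$ determine $\kappa$ and $\gamma_0c/r^2$. Together with $v$ they give $u$ by (8.3), and hence give $(a,b)$ up to $A_5$. Once $(a,b)$ is chosen, $(\alpha,\beta)$ is known up to sign, and the sign is changed by $-1\in SL_2(\mathbf Z_5)$. So $([\alpha],[\beta],v)$ are birational coordinates on a double cover of $\mathcal A_{30}(3,6)$.

The points $[\mathbf e_1],[\mathbf e_2]$ determine $\kappa$ and $v$. Indeed, only one conic of the shape (8.1) passes through the three points $Q$, since a pencil of them would contain one with $c=0$ and make the points collinear. So $([\mathbf e_1],[\mathbf e_2],u)$ are birational coordinates on $\tilde Z/SL_2(\mathbf Z_{15})$, which covers $\mathcal A_{30}(2,2)$.

For the last claim put $A=\alpha_1\beta_0$ and $B=\alpha_0\beta_1$. From $(\gamma_1,\gamma_2,\gamma_3)=(r,c,r')$ we get
$$\beta_0(\beta_0r-\alpha_0c)=-2(a-b)A(A+2B)\tag{8.4}$$
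and its conjugate. Given $(\beta_0:\alpha_0:A:B)$, the equation $\gamma_2=c$ determines $(\alpha,\beta)$ up to the three choices permuted by $T_3$.

To divide by $T_5$, put $\lambda=(1-st^2)/(s+t^3)$ and $(\xi,\xi')=\lambda(a,b)$. Write $\sigma_i=\sigma_i(\xi,\xi')$ and $\Delta=\xi-\xi'$. Then $\lambda^5=\sigma_2^2(\sigma_1+\sigma_2)/(1-\sigma_1)$, so $\xi,\xi'$ generate the $T_5$-invariants of $\mathbf C(a,b)$. With $\mu=(\sigma_1^2+\sigma_2)/(\sigma_1+\sigma_2)$, substitution gives $\lambda r=\mu^2\tilde r/\xi'^2$ and $\lambda c=\mu^2\tilde c/\sigma_2$, where
$$\tilde r=\tfrac12\big(3\xi+\xi'-2\xi\sigma_1-\xi^2(\xi+3\xi')\big),\qquad\tilde c=\sigma_1+2\sigma_2-\sigma_1^2-\sigma_1\sigma_2.$$
These forms have bidegrees $(3,1)$ and $(2,2)$, and they agree on the diagonal. With $l=\mu\beta_0/\xi'$ and $l'=\mu\alpha_0/\xi$, equation (8.4) becomes
$$l(l\tilde r-l'\tilde c)/\Delta=-2A(A+2B).$$
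The element $T_5$ multiplies $l,l',A,B$ by fifth roots of unity and preserves this equation. So it fixes their ratios.

To divide by the covering involution, write
$$l=l_0+l_1\xi',\qquad l'=l_0+l_1\xi,\qquad A,B=A_0\pm\Delta A_1.$$
The left side of the equation then has bidegree $(2,2)$. It equals $h_0+\Delta h_1$, where $h_0$ and $h_1$ have degrees at most $2$ and $1$ in $(\sigma_1,\sigma_2)$. The equation and its conjugate give $h_1=-4A_0A_1$ and
$$8A_1^2h_0+3h_1^2=16A_1^4(\sigma_1^2-4\sigma_2).$$
This is a conic bundle over the plane of $(l_0:l_1:A_1)$, and its fibres are smooth for large $A_1$.

The hypersurface is irreducible. Otherwise a vertical component would meet $A_1=0$, giving $(l_0:l_1)$ with $h_1\equiv0$. The left side would then be symmetric, and $l'$ would divide the irreducible form $\tilde r$.

Finally, the conditions $l=A=0$ define a section. With $l_1=1$ they give $\xi'=-l_0$ and $\tilde r'=8\Delta A_1^2$, which is linear in $\xi$. So the conic bundle is rational. ∎

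**Proposition 8.5.** *For $d=30$, the types $(2,6)$, $(2,10)$, $(1,30)$, $(3,15)$ and $(5,15)$ have $p_g>0$.*

*Proof.* Equation (8.1) says that $F=p\mathbf e_1^3\mathbf e_2+3c\mathbf e_1^2\mathbf e_2^2+p'\mathbf e_1\mathbf e_2^3$ lies in $R$. Up to powers of $[\mathbf e_1,\mathbf e_2]$, its invariants are multiples of $pp'-3c^2$ and $c(pp'-2c^2)$. Put $c_k=\Psi(\alpha^{4-k}\beta^k)$. After rescaling $F$, the invariants become the forms
$$I\sim4c_1c_3-7c_2^2,\qquad J\sim c_0c_2c_4$$
on $\mathrm{Sym}^2\mathbf P(U)=\mathbf P^2$.

The sextic $J$ consists of four lines in general position and a smooth conic. At the root $\alpha=(0,1)$ of $\Psi$ we have $c_2=4\beta_0\beta_1$, so $J$ has only nodes. The quartic $F$ determines $[\mathbf e_1],[\mathbf e_2]$, and hence $v$, up to finitely many choices. Thus $\mathcal A_{30}(6,6)$ dominates the threefold of Lemma 1.3. All three eigenvalues of $T_3$ occur on the forms of that lemma, so one of them descends to type $(2,6)$.

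For the types $(2,10)$ and $(1,30)$, apply Lemma 1.4 to $(\Theta_{13}^-)^2\Theta_{19}^-$ and to $\Theta_{13}^-\Theta_{19}\Theta_{28}$ respectively.

Every class of $\mathcal O/5$ is fixed by one of the six reflections of $\mathcal O$. Hence the terms with $2\mid\mu$ cancel in all series $\Theta[\chi\otimes\phi]$, and $SL_2(\mathbf Z_2)$ acts on these by the sign character. It acts in the same way on
$$D_n=\Theta[1\otimes\delta_\mu]\,\Theta[\delta_0\otimes\delta_{\mu'}]-\Theta[1\otimes\delta_{\mu'}]\,\Theta[\delta_0\otimes\delta_\mu].$$
Here the functions are on $\mathcal O/2\times\mathcal O/5\sqrt{-3}$, with $|\mu|^2=n\in\{3,7\}$ and $|\mu'|^2=28$. The first product has order $n+28$, and the second has order at least $13+48$. So $D_n\ne0$. Then $\Theta_{19}^-D_3$ is fixed by $G(3,15)$, and $\Theta_7^-D_7$ is fixed by $G(5,15)$. Apply Lemma 1.4. ∎

## 9. Moduli of $(1,36)$-polarized abelian surfaces.

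**Theorem 9.1.** *$\mathcal A_{36}(6,6)$ is birational to $(\mathbf P^1)^3$, and $\mathcal A_{36}(4,4)$ is unirational.*

*Proof.* By (1.4), the non-zero Pfaffians of $M(x^{(k)})$ are
$$\lambda_i=X_i[v_i,\xi_k],\qquad\xi_k=\sum_jX_j^3v_j,$$
where the $X_i$ are the coordinates of $x^{(k)}$. By (1.2), $\alpha_1\wedge\alpha_1=-\alpha_2\wedge\alpha_2=-\alpha_3\wedge\alpha_3$. So $\lambda$ is independent of $k$ up to sign. Its coordinates are non-zero. Thus $u,v,u',v'$ are independent, and the $\alpha_k$ determine $\beta$.

Write $\xi_k=t_k(z_k,1)$. Eliminating the $X_i$ gives
$$\mathcal R(z_k)=0,\qquad t_k^4\sim\mathcal R'(z_k),\qquad\text{where }\ \mathcal R(z)=\lambda_\infty^3+\sum_u\frac{\lambda_u^3}{(z-u)^2}.$$
So $\lambda$ and the three distinct roots $z_k$ determine $x$ up to $16\cdot2$ choices. These data therefore describe $\mathcal A_{36}(18,18)$. Passing to type $(6,6)$ replaces the $\lambda_i$ by their cubes. The functions $\mathcal R$ map $\mathbf P^1$ birationally onto a space curve. By the general position theorem, three roots determine a general $\mathcal R$. This proves the first claim.

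Let $P=z^3-1$, viewed as a quartic. The sextics $f=P^2\mathcal R$ are the Jacobians of the pencils of quartics containing $P$. Now move the $z_k$ to the cube roots of unity, and let $P$ move instead. Then $\mathcal A_{36}(2,2)$ is birational to the quadric $I(P)=0$. As in §6, we obtain $\mathcal A_{36}(4,4)$ by adjoining the square roots of $f'(z_i)/f'(z_j)$.

For a quartic $F=\sum F_iz^i$, put
$$F^\flat=(F_1-2F_4)(z^4+2z)+(2F_0-F_3)(2z^3+1).$$
Then $F^{\flat\flat}=0$, $I(F+mF^\flat)=I(F)$, and $F^\flat(z_k)=3(2F(z_k)-z_kF'(z_k))$. A pencil is ramified at $z_k$ exactly when $F(z_k)$ and $F^\flat(z_k)$ are proportional on it. The flow $F\mapsto F+mF^\flat$ preserves this condition.

We have $f'(z_k)=P(z_k)F''(z_k)$, where $F$ is the suitably normalized member of the pencil with a double root at $z_k$. For this member, $F^\flat$ is a multiple of $(z-z_k)^3(z+z_k)$. So $F''(z_k)$ is constant along the flow, and $f'(z_k)$ is linear in $m$. Hence the preimage of an orbit is a $\mathbf Z_2^2$-cover of a line with at most three branch points, and its components are rational.

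Since $J(P^\flat)\not\equiv0$, a general orbit meets the surface $J(P)=0$. On this surface $P$ has a triple root $p$ and a simple root $r$, and
$$f=(z-p)^2(z^3-1)(z-z_4),\qquad\sum_{k=1}^4\frac1{z_k-r}=\frac4{p-r}.$$
To see this, move $(p,r)$ to $(\infty,0)$, so that $f=zF'-F$ has no linear term. Thus $(r,z_4)$ are birational coordinates on the surface. Its preimage is obtained by adjoining the square roots of $(z_i-z_4)/(z_j-z_4)$, so it is rational. Apply Lemma 1.2(a). ∎

**Theorem 9.2.** *$\mathcal A_{36}(1,9)$ is unirational.*

*Proof.* Return to $P=z^3-1$. A point of $\mathcal A_{36}(3,9)$ consists of a factorization $f=f_1f_2$ into cubics, together with the ratios of the three $\lambda_u$. We work in $\mathbf C[u]/(u^3-1)$, where subscripts on $\nu$, $W$ and $w$ will denote coefficients. Put $\lambda(u)=\lambda_u/(u/9)^{1/3}$. Then
$$uf'(u)=2f(u),\qquad\lambda(u)^3=uf(u).$$
The group generated by $T_3$ acts, up to scalars, by $u\mapsto\rho u$.

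Put $g_i=uf_i'(u)-f_i(u)$. The first equation says that $\nu:=f_1/g_1=-f_2/g_2$. Each $g_i$ has no term in $u$, and has the same coefficient of $u^2$ as $f_i$. Hence
$$g_1\propto1-\nu_0+\nu_2u^2,\qquad g_2\propto1+\nu_0-\nu_2u^2.$$
So $\nu$ determines $f_1$ and $f_2$. Moreover, for $w=\lambda/\nu$, the cube $w^3$ is proportional to the element $W$ defined by
$$W\nu=2\nu_0+\frac{1-\nu_0^2}{\nu_2}\,u-\nu_2u^2.$$
Given $W$, the coefficients of $1$ and $u^2$ are linear equations for $\nu$, and the coefficient of $u$ fixes its scale up to sign. With $n=\prod_uW(u)$, the solution is
$$\nu=\Delta^{-1/2}\big(W_2(W_0+1)-W_1^2,\ \ W_1W_2-(W_0-2)(W_0+1),\ \ W_1(W_0-2)-W_2^2\big),$$
$$\Delta=(1+n)W_2^2+W_1\big(3n-(n+4)W_0\big).$$

Write $W=t\,w^3/\prod_uw(u)$, so that $n=t^3$. The function field of $\mathcal A_{36}(3,9)$ is generated by $t$, $(w_0:w_1:w_2)$ and $\sqrt\Delta$. The substitution $u\mapsto\rho u$ takes $W(u)$ to $W(\rho u)$. So it fixes $t$ and, having odd order, also $\sqrt\Delta/W_2$.

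The quotient of the $w$-plane has coordinates $Y=(w_0^2w_1:w_1^2w_2:w_2^2w_0)$. Put $\sigma_i=\sigma_i(Y)$ and $C=Y_1^2Y_3+Y_2^2Y_1+Y_3^2Y_2$. Substituting in $\Delta/W_2^2$ shows that $\mathcal A_{36}(1,9)$ is birational to
$$y^2=3(1+t^3)\sigma_2^2+\sigma_1\big(3t^2(C-3\sigma_3)-(t^3+4)(C+6\sigma_3)\big).$$
For $t=-1$ the quartic on the right is $-27\sigma_1\sigma_3$, four lines in general position. So the general quartic has at worst nodes, and the minimal resolution of the generic fibre over the $t$-line is geometrically rational with $K^2=2$. Apply Lemma 1.2(b). ∎

**Proposition 9.3.** *For $d=36$, the types $(3,9)$, $(1,18)$ and $(1,12)$ have $p_g>0$.*

*Proof.* With the notation of §5, put $\theta_{ab}=\Theta[\phi_a\psi_b]$ for $a=1,3,0$ and $b=4,7,1$. The element $T_2$ has eigenvalues $\pm i$ on $\phi_1,\phi_3$ and fixes $\phi_0$. So $PSL_2(\mathbf Z_4)=S_4$ acts on the $\phi_a$ as the rotation group of the cube.

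The translates of a minor of $(\theta_{ab})$ of size two or three are alternating in $\psi$, so they have no singular terms. The least orders in the three rows are $13$, $7$ and $28$, and they occur on the diagonal. Hence $\det(\theta_{ab})\ne0$. This determinant is fixed by $SL_2(\mathbf Z_4)$ and $T_3^3$, which settles type $(3,9)$ by Lemma 1.4.

The form $\theta_{07}(\theta_{14}\theta_{37}-\theta_{17}\theta_{34})$ has order $52+20$ and is fixed by $T_3$. At $2$ it transforms as $\phi_0\otimes(\phi_1\wedge\phi_3)$. This tensor is fixed by the stabilizer of the axis $\phi_0$, which is generated by $T_2$ and $\Gamma(2)$. This settles type $(1,18)$.

On even functions on $\mathbf Z_9$, the group $\Gamma(3)$ fixes the coordinate $w_\emptyset=w_0+2w_3$. There are four further eigencoordinates $W_i$, with the same characters as the $X_i$. The product of these four characters is trivial. So the three tensors
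$$(w_\emptyset\wedge W_\infty\wedge W_u)\otimes(X_{u'}\wedge X_{u''}),\qquad\{u,u',u''\}=\{1,\rho,\rho^2\},$$
are fixed by $\Gamma(3)$, and $T_3$ permutes them up to scalars. The sum over a $T_3$-orbit is thus a non-zero invariant.

This invariant is a combination of the only $T_3$-invariant monomials, namely $(w_0\wedge w_3\wedge w_j)\otimes(x_j\wedge x_{4j})$ for $j=1,4,7$. A diagonal element of $\Gamma(3)$ permutes these cyclically. At $3$, the series $G$ transforms as the third exterior power of $w$. Hence
$$w_\emptyset\sum_{j=1,4,7}G_{0,3,j}\,D_{j,4j}$$
is fixed by $G(1,12)$. Its three terms have orders $108$, $72$ and $108$, so it is non-zero. Apply Lemmas 1.4 and 1.5. ∎

This completes the proof of Theorem 0.1.
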